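# Late-time expansions for the Vlasov–Poisson system: sharp regularity, convergence and divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bigorgne and Velozo Ruiz proved that small solutions of the three-dimensional Vlasov–Poisson system have late-time expansions of order $n$ if about $n^2/2$ derivatives of the data are small. We show that $n+\alpha$ velocity derivatives suffice, for any $\alpha>0$, with smallness only in $C^\alpha$. The threshold $n$ and our remainder bound for the density are sharp. We also answer a question of Schlue and Taylor on the full series. It converges for data that are compactly supported in position and analytic in velocity. For Gaussian scattering states, the density series diverges for almost every small amplitude.

## 1. Introduction and results

We consider solutions $f\ge0$ on $\mathbb R^3_x\times\mathbb R^3_v$ of
$$\partial_tf+v\cdot\nabla_xf+F\cdot\nabla_vf=0,\qquad F=-\mu\nabla\Delta^{-1}\rho,\qquad \rho=\int f\,dv,\qquad\mu=\pm1 .$$
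Throughout,
$$s=1/t,\quad \ell=\log t,\quad\lambda=s\ell,\qquad \varrho(s,q)=t^3\rho(t,tq),\quad E(s,q)=t^2F(t,tq).$$
A *term of degree $k$* is an expression $s^k\sum_{j\le k}\ell^jh_j$ with time-independent coefficients. Equivalently, it is a homogeneous polynomial of degree $k$ in $(s,\lambda)$.

### Previous results

Small solutions disperse [BD] and undergo modified scattering [CK, IPWW]. Wave operators were constructed in [FOPW]. Bigorgne [B] recently obtained both scattering and wave operators without loss of derivatives. Beyond leading order, the best results we know are the following.

* Bigorgne and Velozo Ruiz [BV, Theorem 1.2] expand $\varrho$, $E$ and the modified characteristics to order $n$. They require $N\ge1+(n+1)(n+2)/2$ derivatives of the data in $(x,v)$, all small. Their remainders contain up to $N(n+3)$ logarithms.
* Schlue and Taylor [ST] start from smooth compactly supported scattering data. They obtain the remainder $O(\lambda^{n+1})$, using a large, unoptimised number of derivatives. They ask whether the infinite series converges under an assumption such as analyticity.

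### New results

We prescribe data at a time $T\ge0$ in the form $f(T,a+Tv,v)=g(a,v)$. For $T=0$ this is the usual Cauchy problem. For non-integer $m>0$, let $C^m$ be the space of bounded Hölder functions, and set
$$\|g\|_{m,M}=\operatorname*{ess\,sup}_a\ \langle a\rangle^M\|\langle v\rangle^4g(a,v)\|_{C^m_v}.$$
This norm involves no regularity in $a$.

**Theorem 1 (finite regularity).** For $\alpha\in(0,1)$ there is $\varepsilon_0(\alpha)>0$ with the following property. Let $N\ge0$ be an integer, $m=N+\alpha$ and $M>N+8$. Suppose that $g\ge0$, $\|g\|_{m,M}<\infty$ and
$$\|g\|_{\alpha,4}\le\varepsilon_0(1+T).\tag{1}$$
Then there is a unique solution on $[T,\infty)$ with bounded density, and the following hold for large $t$.

**(a)** There are terms $\varrho_k$ ($k\le N$) and $E_k$ ($k\le N+1$) of degree $k$, with coefficients in $\langle q\rangle^{-3}C^{m-k}$ and $C^{m+1-k}$ respectively, such that
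$$\Big|\partial_q^\beta\Big(\varrho-\sum_{k\le n}\varrho_k\Big)\Big|\lesssim\langle q\rangle^{-3}\lambda^{\min(n+1,\,m-|\beta|)}\qquad(n+|\beta|\le N),$$
$$\Big|\partial_q^\beta\Big(E-\sum_{k\le n}E_k\Big)\Big|\lesssim\lambda^{\min(n+1,\,m+1-|\beta|)}\qquad(n+|\beta|\le N+1).$$

**(b)** Each characteristic $(X,V)$ has asymptotic data
$$v=\lim V,\qquad y=\lim\big(X-tV+\ell E_0(v)\big).$$
The map $\mathcal W$ from initial labels to $(y,v)$ is a measure-preserving homeomorphism of $\mathbb R^6$. Put $\Lambda=\lambda+s|y|$ and $\nu_n=\min(n+1,m+1)$. For $n\le N+1$ and $|y|\le2t$,
$$|X-tV-P^{(n)}|+t|V-V^{(n)}|\lesssim\Lambda^{\nu_n},$$
where
$$P^{(n)}=y-\ell E_0(v)+\sum_{k=1}^nP_k,\qquad V^{(n)}=v+s\sum_{k=0}^nV_k.$$
Each of $P_k,V_k$ is $s^k$ times a polynomial in $(\ell,y)$ of total degree at most $k$, with coefficients in $C_b(\mathbb R^3_v)$.

**(c)** Let $f_\infty=g\circ\mathcal W^{-1}$ be the scattering state, and let $f^{(n)}(t,y,v)=f(t,P^{(n)}+tV^{(n)},V^{(n)})$. If in addition $|\nabla_{a,v}g|\lesssim\langle a\rangle^{-M}\langle v\rangle^{-4}$, then
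$$|f^{(n)}-f_\infty|\lesssim\Lambda^{\nu_n}\langle y\rangle^{-M}\langle v\rangle^{-4}\qquad(n\le N+1,\ |y|\le t),$$
$$\int_{|y|<t}f^{(n)}\,dy=\int(1+\operatorname{div}_yP_{n+1})f_\infty\,dy+O(\lambda^{\nu_{n+1}})\qquad(n\le N).$$

Thus $m>n$ gives expansions of order $n$ for the density, and of order $n+1$ for the field and the characteristics. Taking $m>n+1$ gives all three conclusions of [BV, Theorem 1.2] at order $n$, with fewer logarithms. We do not treat the differentiated versions of (c) in [BV, Theorem 3.2].

The factor $1+T$ in (1) allows large solutions.

**Corollary.** Let $0\le f(0)\in C^m_c(\mathbb R^6)$ be of any size, with $m>1$ non-integer. Suppose that $\sup_t(1+t)^2\|F\|_\infty<\infty$ and $\int_0^\infty(1+t)\|\nabla F\|_\infty\,dt<\infty$. Then (a)–(c) hold.

Call $g\ge0$ *admissible* if it vanishes for $|a|$ large and $\langle v\rangle^4|\partial_v^\beta g|\le C^{|\beta|+1}\beta!$ for all $\beta$. An example is $\mathbf 1_\Omega(a)e^{-|v|^2}$ with $\Omega$ bounded.

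**Theorem 2 (convergence).**

**(i)** Let $g$ be admissible and satisfy (1). There are $\delta>0$ and bounded holomorphic functions $\mathcal R,\mathcal E$ on $\{|s|,|\lambda|,|\operatorname{Im}q|<\delta\}\subset\mathbb C^5$ such that, for large $t$,
$$t^3\rho(t,tq)=\mathcal R\Big(\frac1t,\frac{\log t}t,q\Big),\qquad t^2F(t,tq)=\mathcal E\Big(\frac1t,\frac{\log t}t,q\Big).$$
In particular, the expansions converge absolutely and uniformly to $\varrho$ and $E$.

If $f_\infty$ is real-analytic near $(y_0,v_0)$, there is also a function $\mathcal H$, holomorphic near $(0,0,y_0,v_0)$, such that
$$f(t,x,v)=\mathcal H\Big(\frac1t,\frac{\log t}t,\ x-tv+E_0(v)\log t,\ v\Big)\tag{2}$$
whenever the argument is close to that point.

**(ii)** Every admissible $f_\infty$, of any size, is the scattering state of a solution on some interval $[T,\infty)$ with the same properties.

The Taylor series of (2) in its first two arguments is the series of [ST]. Theorem 2 is a kinetic counterpart of Chazy's theorem on hyperbolic motions of finitely many bodies [Ch, DMMY].

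**Theorem 3 (sharpness and divergence).**

**(i)** For every non-integer $m>0$ there are data $0\le f(0)\in C_c^m(\mathbb R^6)$, with fixed bounded support and arbitrarily small norm, for which
$$t^3\rho(t,0)\sim c\,(\log t/t)^m,\qquad c>0.$$

**(ii)** For small $\varepsilon>0$ there is a solution with $f_\infty=\varepsilon\pi^{-3/2}e^{-|y|^2-|v|^2}$ to which Theorem 1 applies for every $N$. For almost every such $\varepsilon$, the series $\sum_k\varrho_k(s,0)$ diverges for almost every $t$, and no representation (2) exists at $(y_0,v_0)=(0,0)$.

By (i), the density remainder $\lambda^m$ in Theorem 1 is optimal, including its logarithm. Also, $C^m$ data with $m<n$ need not give an expansion of order $n$. We leave the endpoint $m=n$ open. By (ii), compact support in Theorem 2 cannot be replaced by Gaussian decay. This divergence is nonlinear, since free transport gives $\varrho(s,0)=\varepsilon(1+s^2)^{-3/2}$.

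### Method

The particles with a given label $a$ form a pressureless fluid that never develops caustics. In the pseudo-conformal variables of [FOPW], these fluids solve a quadratic Fuchsian system, in which each order of the expansion costs one derivative.

Multi-fluid formulations go back to Zakharov, Brenier and Grenier; see [G, BEH]. Labelling by initial position underlies [BD], and also the local theory of [Ng] for data that are Hölder in velocity only. The use of polynomial dependence on a parameter to prove divergence is due to Ilyashenko and Pérez-Marco; see [PM].

We use two published results on the Cauchy problem. Nonnegative $C_c^\infty$ data give global smooth solutions [Pf]. Nonnegative weak solutions of finite mass with bounded density are unique [L].

## 2. Uniform bounds

Let $(X,V)(t,a,v)$ be the characteristic equal to $(a+Tv,v)$ at time $T$. Put $Z=(X-a)/t$, so that $Z(T)=v$ (by continuity if $T=0$).

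As long as $Z(t,a,\cdot)$ is a diffeomorphism, define $b$ and $\omega$ by
$$b(t,a,Z)=tV-X+a,\qquad \omega(t,a,\cdot)=Z(t,a,\cdot)_\#\,g(a,\cdot),$$
where $\#$ denotes push-forward of densities. With $c=b/t^2$, we have $\partial_tZ=c(t,a,Z)$ and
$$\partial_t\omega+\operatorname{div}_z(\omega c)=0,\qquad \partial_tb+c\cdot\nabla_zb=sE(s,z+sa),\qquad\varrho(s,q)=\int\omega(t,a,q-sa)\,da.\tag{3}$$
Initially $\omega=g$ and $b=0$.

For a function $h(a,z)$, put
$$\|h\|=\operatorname*{ess\,sup}_a\big(\|h(a,\cdot)\|_\infty+[h(a,\cdot)]_\alpha\big),\qquad \|h\|^*=\|\langle a\rangle^4\langle z\rangle^4h\|,\qquad |h|_r=\sum_{|\beta|\le N}\frac{r^{|\beta|}}{\beta!}\|\partial_z^\beta h\|.$$
Define $|h|_r^*$ in the same way from $\|\cdot\|^*$. Norms of vectors are summed over components. Leibniz's rule gives $|hk|_r\le|h|_r|k|_r$ and $|hk|_r^*\le|h|_r|k|_r^*$.

**Proposition 4.** There are $\varepsilon_1,C>0$, depending only on $\alpha$ and not on $N$, with the following property. Suppose that $0<r\le1$, $g\ge0$ and $B:=|g|_r^*\le\varepsilon_1(1+T)$. Then there is a unique solution on $[T,\infty)$ with bounded density, each $Z(t,a,\cdot)$ is a diffeomorphism, and
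$$|\langle a\rangle^\kappa\omega|^*_{r/2}\le C|\langle a\rangle^\kappa g|^*_r\quad(\kappa\ge0),\qquad |b|_{r/2}+|\nabla b|_{r/2}\le CB\log(2+t),$$
$$|E|_{r/2}\le CB\min(1,t^2),\qquad|\nabla E|_{r/2}\le CB\min(1,t^{5/2}).\tag{4}$$
If a sequence of such data, with the same $N,r,T$, converges almost everywhere, then the fields and flows converge locally uniformly for $t>T$.

*Proof.* First let $g\in C_c^\infty$, and allow $B\le2\varepsilon_1(1+T)$. We use a shrinking radius, as in Cauchy–Kovalevskaya arguments:
$$r'=-\theta r,\qquad r(T)=r,\qquad\theta(t)=|c|_{r(t)}+|\nabla c|_{r(t)}.$$

*Transport estimate.* If $\partial_th+c\cdot\nabla h=G$, then the upper right derivative satisfies
$$\frac d{dt}|h|_{r(t)}\le C\theta|h|_{r(t)}+|G|_{r(t)},\tag{5}$$
and the same holds for the starred norms.

To see this, apply $\partial^\beta$. Transport by $c$ increases the Hölder seminorm at rate at most $C\|\nabla c\|_\infty$. The weight contributes the multiplier $c\cdot\nabla\log\langle z\rangle^4$, whose norm is at most $C\theta$. The commutators satisfy
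$$\sum_{|\beta|\le N}\frac{r^{|\beta|}}{\beta!}\|[\partial^\beta,c\cdot\nabla]h\|\le\sum_i\sum_{0<|\gamma|\le N}\frac{r^{|\gamma|}}{\gamma!}\|\partial^\gamma c_i\|\sum_{|\eta|<N}\frac{r^{|\eta|}}{\eta!}\|\partial^\eta\partial_ih\|\le r\theta\,\partial_r|h|_r.$$
The term $r'\partial_r|h|_r$ cancels this, which proves (5).

*Bootstrap.* Work on the maximal interval where $\sup|\nabla_vZ-I|<1/2$ and $\int_T^t\theta<\delta$. Here $\delta$ is small and depends only on $\alpha$. On this interval $r(t)\ge r/2$, and (5) gives $|\langle a\rangle^\kappa\omega|^*_{r(t)}\le2|\langle a\rangle^\kappa g|_r^*$.

Since $\int\langle a\rangle^{-4}\langle q-a/t\rangle^{-4}da\lesssim\min(1,t^3)$, formula (3) gives
$$\|\partial^\beta\varrho\|_{C^\alpha}\lesssim\min(1,t^3)\|\partial^\beta\omega\|^*,\qquad\|\partial^\beta\varrho\|_{L^1}\lesssim\|\partial^\beta\omega\|^*.$$
The standard estimates
$$\|\nabla\Delta^{-1}h\|_\infty\lesssim\|h\|_{L^1}^{1/3}\|h\|_\infty^{2/3},\qquad \|\nabla^2\Delta^{-1}h\|_{C^\alpha}\lesssim\|h\|_{C^\alpha}+\|h\|_{L^6}$$
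now give (4) at radius $r(t)$.

Apply (5) to $b$ and to $\nabla b$. The equation for $\nabla b$ has an extra source of norm at most $\theta|\nabla b|_{r(t)}$. We obtain
$$t^2\theta=|b|_{r(t)}+|\nabla b|_{r(t)}\le CB\int_T^t\frac{\tau\,d\tau}{(1+\tau)^2}.$$
By Fubini, $\int\theta\le CB/(1+T)\le\delta/2$ if $\varepsilon_1$ is small. Moreover $\partial_t\nabla_vZ=(\nabla c)\nabla_vZ$ gives $|\nabla_vZ-I|\le e^\delta-1<1/4$. Hence the interval is $[T,\infty)$.

*General data.* Cutting off and mollifying gives $0\le g^j\in C_c^\infty$ whose norms have upper limit at most those of $g$. Also $g^j(a,\cdot)\to g(a,\cdot)$ locally uniformly for almost every $a$. By (4),
$$\|F^j\|_\infty\lesssim(1+t)^{-2},\qquad\|\nabla F^j\|_\infty\lesssim\min(t^{-1/2},t^{-3}).\tag{6}$$

The densities are bounded in $L^1\cap L^\infty$, and in $C^\alpha_x$ locally in $t>T$. They are weakly equicontinuous in time, because $\int\rho^j\psi=\iint g^j\psi(X^j)$. So a subsequence converges locally uniformly. The fields $F^j$ then converge locally uniformly, and so do $\nabla F^j$ by interpolation.

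By (6), the flows converge in $C^1_{\rm loc}$. Hence $b^j$ and $\omega^j$ converge pointwise for almost every $a$. The limit is a solution satisfying (3), and the bounds persist by lower semicontinuity. Uniqueness follows from [L]. The same compactness argument, together with uniqueness, proves the last assertion. ∎

Set $\varepsilon_0=\varepsilon_1/2$. Since $|g|_r^*\le\|g\|_{\alpha,4}+C_Nr\|g\|_{m,4}$, the proposition applies under the hypotheses of Theorem 1 once $r$ is small. This is why the higher derivatives need not be small.

## 3. Proof of Theorem 1(a)

### The Fuchsian system

Let $D=s\partial_s$, so that $D\ell=-1$. Put
$$w(s,a,q)=\omega(t,a,q-sa),\qquad U(s,a,q)=s\big(a-b(t,a,q-sa)\big).$$
Then (3) becomes
$$Dw=-\operatorname{div}(wU),\qquad(D-1)U=sE-U\cdot\nabla U,\qquad E=-\mu\nabla\Delta^{-1}\!\int w\,da.\tag{7}$$

We take $t\ge\max(e^4,T)$. Then $\lambda(\tau)\le(\tau/s)^{3/4}\lambda(s)$ for $\tau\le s$. For $j=0,1$, define
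$$I_jh(s)=\int_0^s\Big(\frac s\tau\Big)^jh(\tau)\frac{d\tau}\tau .$$
For integers $k>j$, this operator inverts $D-j$ on terms of degree $k$, and
$$I_j\lambda^k\le\frac4k\lambda^k.\tag{8}$$

Let $\mathcal C^\gamma=B^\gamma_{\infty,\infty}(\mathbb R^3)$, which equals $C^\gamma$ for non-integer $\gamma>0$. Let $\mathcal C_*^\gamma=\langle q\rangle^{-3}\mathcal C^\gamma$. We use the following standard facts for non-integer indices [BCD, Chapter 2].

* A derivative lowers the index by one.
* Multiplication maps $\mathcal C^\gamma\times\mathcal C^{\gamma'}$ to $\mathcal C^{\min(\gamma,\gamma')}$ if $\gamma+\gamma'>0$. A weight on one factor passes to the product.
* $\|h\|_\infty\lesssim\|h\|_{\mathcal C^\alpha}^{1-\alpha}\|h\|_{\mathcal C^{\alpha-1}}^\alpha$.
* $\nabla\Delta^{-1}$ maps $\mathcal C_*^\gamma$ to $\mathcal C^{\gamma+1}$. At high frequencies it is a multiplier of order $-1$. Its low-frequency kernel has all derivatives $O(\langle q\rangle^{-2})$, and $\langle q\rangle^{-2}*\langle q\rangle^{-3}$ is bounded.

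Proposition 4 gives, for almost every $a$,
$$\|w\|_{\mathcal C_*^m}\lesssim\langle a\rangle^{3-M},\qquad\|U-sa\|_{\mathcal C^{m+1}}\lesssim\lambda,\qquad\|E\|_{\mathcal C^{m+1}}\lesssim1.\tag{9}$$
We now construct terms $w_k,U_k$ of degree $k$, with $U_0=0$. We set $\varrho_k=\int w_k\,da$ and $E_k=-\mu\nabla\Delta^{-1}\varrho_k$. Remainders are denoted by $R_kh=h-\sum_{i<k}h_i$.

### The leading terms

By (7) and (9), $Dw=O(\langle a\rangle^{4-M}\lambda)$ in $\mathcal C_*^{m-1}$. So $w$ has a limit $w_0$, which inherits the bound (9). It follows that $R_1E=O(\lambda)$ in $\mathcal C^m$. Next,
$$D(U/s+\ell E_0)=R_1E-s^{-1}U\cdot\nabla U=O(\langle a\rangle s\ell^2)\quad\text{in }\mathcal C^m.$$
Hence $U/s+\ell E_0$ has a limit $\eta(a,q)$.

For every small $s$, this writes $\eta$ as the sum of a function of size $\langle a\rangle\ell$ in $\mathcal C^{m+1}$ and one of size $\langle a\rangle s\ell^2$ in $\mathcal C^m$. Choosing $s\approx2^{-j}$ bounds the $j$th Littlewood–Paley block of $\eta$ by $C\langle a\rangle\langle j\rangle^22^{-j(m+1)}$. Therefore
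$$\|\eta\|_{\mathcal C^{m'+1}}\lesssim\langle a\rangle,\qquad m':=m-\alpha/2.$$
With $U_1=s\eta-\lambda E_0$, system (7) takes the integral form
$$w=w_0-I_0\operatorname{div}(wU),\qquad U=U_1+I_1(sR_1E-U\cdot\nabla U).$$

### The higher terms

Define recursively
$$\begin{aligned}U_k&=I_1\Big(sE_{k-1}-\sum_{i=1}^{k-1}U_i\cdot\nabla U_{k-i}\Big)&&(k\ge2),\\ w_k&=-I_0\operatorname{div}\sum_{i=1}^kU_iw_{k-i}&&(k\ge1).\end{aligned}\tag{10}$$
Subtracting from the integral equations gives, for the same ranges of $k$, the exact identities
$$\begin{aligned}R_kU&=I_1\Big(sR_{k-1}E-\sum_{i=1}^{k-2}U_i\cdot\nabla R_{k-i}U-(R_{k-1}U)\cdot\nabla U\Big),\\ R_kw&=-I_0\operatorname{div}\Big(\sum_{i=1}^{k-1}U_iR_{k-i}w+(R_kU)\,w\Big).\end{aligned}\tag{11}$$
We claim that for $k\le N+2$,
$$\begin{aligned}U_k,\ R_kU&=O(\langle a\rangle^k\lambda^k)&&\text{in }\mathcal C^{m'+2-k}\quad(k\ge1),\\ w_k,\ R_kw&=O(\langle a\rangle^{k+3-M}\lambda^k)&&\text{in }\mathcal C_*^{m-k},\\ E_k,\ R_kE&=O(\lambda^k)&&\text{in }\mathcal C^{m+1-k}.\end{aligned}\tag{12}$$
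The case $k=0$, and the first line for $k=1$, were proved above. At each further step we prove the three lines in order, using (8).

1. In the formulas for $U_k$ and $R_kU$, every factor has regularity at least $m'+2-k>0$. This gives the first line.
2. In the formulas for $w_k$ and $R_kw$, the two factors have regularities $m'+2-i$ and $m-k+i$, with $1\le i\le k$. Both are at least $m+1-k$, and their sum is positive. So the product lies in $\mathcal C_*^{m+1-k}$, which gives the second line.
3. Since $M>N+8$, the second line is integrable in $a$. Applying $\nabla\Delta^{-1}$ gives the third.

If $n+|\beta|<N$, the density estimate in (a) follows from (12) with $k=n+1$. If $n+|\beta|=N$, then
$$\partial^\beta R_{n+1}\varrho=\partial^\beta(R_n\varrho-\varrho_n)$$
is $O(\lambda^n)$ in $\mathcal C_*^\alpha$ and $O(\lambda^{n+1})$ in $\mathcal C_*^{\alpha-1}$. Interpolation gives the bound $\langle q\rangle^{-3}\lambda^{n+\alpha}$. The argument for $E$ is the same, with $N+1$ in place of $N$. ∎

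All constants depend only on $\alpha,N,M,T$ and an upper bound for $\|g\|_{m,M}$.

## 4. Characteristics and the distribution function

Along a characteristic, put
$$P=X-tV,\qquad Y=P+\ell E_0(V),\qquad Q=X/t=V+sP=V+sY-\lambda E_0(V).$$
With $E=E(s,Q)$, we have
$$DP=E,\qquad DV=-sE,\qquad DY=E-E_0(V)-\lambda(E\cdot\nabla)E_0(V).\tag{13}$$

### The map $\mathcal W$

For large $t$, this step uses only that $E$ and $E_0$ are bounded in $C^1$ and that $\|E-E_0\|_\infty\lesssim\lambda$.

Since $|P|\lesssim|a|+\ell$, equation (13) gives $|DY|\lesssim\min(1,\lambda+s|a|)$ and $|DV|\lesssim s$. So the measure-preserving maps $(a,v_0)\mapsto(Y,V)(t)$ converge locally uniformly to a map $\mathcal W$. Uniformly in $t$,
$$|Y-a|\lesssim\log(2+|a|),\qquad|V-v_0|\lesssim1.\tag{14}$$
By (14) and dominated convergence, $\int\psi\circ\mathcal W=\int\psi$ for $\psi\in C_c$. Thus $\mathcal W$ preserves measure. Since $V-v=O(s)$, the limit of $Y$ is the $y$ of the theorem.

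A characteristic has asymptotic data $(y,v)$ exactly when $Q-v=O(\lambda)$ and
$$Q(s)=v+sy-(\lambda+s)E_0(v)+\int_0^s(s-\tau)\big(E(\tau,Q(\tau))-E_0(v)\big)\frac{d\tau}\tau .$$
For small $s$, the right side is a contraction for the distance $\sup|Q-\tilde Q|/\lambda$. So $\mathcal W$ is bijective. It is continuous and proper, hence a homeomorphism.

### Proof of (b)

Let $|y|\le2t$, so that $\Lambda\lesssim1$. By (14), $|Q-v|\lesssim\Lambda$. Use (a), and Taylor expand each $E_k$ about $v$ to order $N+1-k$. This gives
$$E(s,Q)=\sum_{k+|\beta|\le N+1}\partial^\beta E_k(s,v)\frac{(Q-v)^\beta}{\beta!}+O(\Lambda^{m+1}).\tag{15}$$

In this paragraph, degree $k$ means $s^k$ times a polynomial in $(\ell,y)$ of total degree at most $k$. We show by induction that
$$E(s,Q)=\sum_{k\le n}G_k+O(\Lambda^{\nu_n}),$$
with $G_k$ of degree $k$. This holds for $n=0$ with $G_0=E_0(v)$. If it holds for $n$, integrating (13) gives (b) at order $n$, with
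$$P_k=I_0G_k\quad(k\ge1),\qquad sV_k=-I_0(sG_k).$$
If $n\le N$, it follows that $Q=v+\sum_{k=1}^{n+1}Q_k+O(\Lambda^{n+2})$, where
$$Q_1=sy-(\lambda+s)E_0(v),\qquad Q_{k+1}=sI_0G_k-I_0(sG_k)\quad(k\ge1).\tag{16}$$
Substituting into (15) and collecting the terms of degree $n+1$ completes the induction. ∎

### Proof of (c)

Consider two characteristics whose values of $(P,V)$ at time $t$ differ by $(\delta p,\delta v)$. Write the difference of their positions at time $t'\le t$ as $\delta p+t'\delta v+K(t')$. Then $K(t)=K'(t)=0$ and
$$|K''|\le\|\nabla F(t')\|_\infty\big(|K|+|\delta p|+t'|\delta v|\big).$$
By (6) and Gronwall's lemma, $|K|+|K'|\lesssim|\delta p|+\ell|\delta v|$. So the initial labels differ by $O(|\delta p|+\ell|\delta v|)$. Combining this with (b), (14) and the bound on $\nabla g$ proves the first estimate.

For the second, let $|y|\le t$ and put $y'=y-P_{n+1}(s,y,v)$. Note that $\nabla_yP_k,\nabla_yV_k=O(s\Lambda^{k-1})$. Apply (b) at order $n+1$ to the characteristic with data $(y',v)$. It differs from $(P^{(n)},V^{(n)})(s,y,v)$ by
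$$\delta p=O(\Lambda^{\nu_{n+1}}),\qquad \delta v=O(s\Lambda^{n+1}).$$
Hence
$$f^{(n)}(t,y,v)=f_\infty(y',v)+O(\Lambda^{\nu_{n+1}}\langle y\rangle^{-M}).$$
For large $t$, the map $y\mapsto y'$ is injective on $\{|y|<t\}$, and its image contains $\{|y'|<t/2\}$. Moreover
$$dy=\big(1+\operatorname{div}_yP_{n+1}(s,y',v)+O(\Lambda^{2n+2})\big)dy'.$$
Now integrate, using $\Lambda\lesssim\lambda\langle y\rangle$. The region $|y'|>t/2$ contributes $O(t^{3-M})$. This completes the proof of Theorem 1. ∎

### Proof of the Corollary

By classical persistence of regularity, $g_T(a,v)=f(T,a+Tv,v)$ belongs to $C_c^m$. Since $\frac d{dt}(X-tV)=-tF$, its support lies in $\{|a|\lesssim\log T,\ |v|\lesssim1\}$.

Apply Gronwall's lemma to the linearised equation $J''=\nabla F\,J$, backwards from time $T$. It shows that $g_T$ has Lipschitz constant $O(T)$. Since $g_T$ is uniformly bounded, $\|g_T\|_{\alpha,4}\lesssim T^\alpha\log^4T$. So (1) holds for large $T$. ∎

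## 5. Proof of Theorem 2

We use the following consequence of Remez's inequality.

**(R)** Let $S\subset\mathbb R$ be bounded and of positive measure. The coefficients of any polynomial $p$ of degree at most $k$ are bounded by $C_S^{k+1}\sup_S|p|$. The constant depends only on a lower bound for $|S|$ and an upper bound for $\sup_S|x|$. By Fubini, the same holds in two variables.

### Majorants

Restrict $a$ to a ball outside which $g$ vanishes. Define the formal series
$$[h](\xi)=\sum_\beta\frac{\xi^{|\beta|}}{\beta!}\|\partial_q^\beta h\|,$$
and define $[h]^*$ likewise. Write $\ll$ for coefficientwise inequality. Then
$$[hk]\ll[h][k],\qquad[\partial_ih]\ll\frac d{d\xi}[h],\qquad\Big[\nabla\Delta^{-1}\!\int h\,da\Big]\ll C[h]^*.$$
The first two rules also have starred versions.

For admissible $g$ satisfying (1), a single radius $r$ works in Proposition 4 for every $N$. Let $N\to\infty$, and put $\Phi=(1-\xi/r_1)^{-1}$ with $r_1=r/2$. We obtain
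$$[w]^*,\ [w_0]^*\ll C\Phi,\qquad[U]\ll C\lambda\Phi.$$
By (11), $[R_1w]^*\ll C\lambda\Phi^3$ and $[R_2U]\ll C\lambda^2\Phi^3$. Since $U_1=U-R_2U$, after halving $r_1$ we also have $[U_1]\ll C\lambda\Phi$.

Let $c_k$ ($k\ge1$) and $d_k$ ($k\ge0$) be the least time-independent constants such that
$$[U_k],\ [R_kU]\ll c_k\lambda^k\Phi^{2k-1},\qquad[w_k]^*,\ [R_kw]^*\ll d_k\lambda^k\Phi^{2k+1}.$$
We have $(\Phi^j)'=jr_1^{-1}\Phi^{j+1}$. So the derivative in (10) and (11) costs a factor at most $2k/r_1$, which is cancelled by the factor $4/k$ in (8). With $C$ independent of $k$,
$$c_k\le C\Big(d_{k-1}+\sum_{i=1}^{k-1}c_ic_{k-i}\Big)\quad(k\ge2),\qquad d_k\le C\sum_{i=1}^kc_id_{k-i}\quad(k\ge1).$$
Thus $e_k=c_k+d_{k-1}$ satisfies $e_k\le C'\sum_{i=1}^{k-1}e_ie_{k-i}$ for $k\ge2$. Comparison with the Catalan numbers gives $e_k\le(4C')^{k-1}e_1^k$.

Now evaluate at $\xi=r_1/2$. The terms and remainders extend holomorphically to a fixed strip in $q$, and on that strip
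$$|\varrho_k|+|E_k|+|R_k\varrho|+|R_kE|\le C^{k+1}\lambda^k.$$
So the series converge to $\varrho$ and $E$ once $C\lambda<1$.

Apply (R) in the variable $\ell$, on a fixed interval. It bounds the coefficient of $s^k\ell^j=s^{k-j}\lambda^j$ by $C^{k+1}$, with a larger $C$. The resulting power series in $(s,\lambda)$ define $\mathcal R$ and $\mathcal E$.

### The distribution function

Treat $s$ and $\lambda$ as independent complex variables, and replace $E$ by $\mathcal E$ in (13). In the time $\log t$ we obtain a holomorphic autonomous system
$$\dot s=-s,\qquad\dot\lambda=s-\lambda,\qquad(\dot Y,\dot V)=\mathcal G(s,\lambda,Y,V),\qquad\mathcal G(0,0,\cdot,\cdot)=0.$$
Here $|\mathcal G|\lesssim|s|+|\lambda|$, which decays exponentially along the flow.

So for initial points in a small complex neighbourhood of $(0,0,y_0,v_0)$, the solution exists for all positive times and $(Y,V)$ converges uniformly. Its limit $\Pi$ is therefore a holomorphic function of the initial point. Since $f$ is constant along characteristics, (2) holds with $\mathcal H=f_\infty\circ\Pi$. This proves (i).

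### Prescribed scattering data

Set $w_0(a,q)=f_\infty(a,q)$ and $U_1=sa-\lambda E_0$, and define the other terms by (10). The majorant argument for the terms uses no smallness. Hence the series converge for small $s$, and their sums solve (7).

The vector field $U/s$ is $O(\ell)$ in $C^1_q$, which is integrable at $s=0$. So it has a flow $Q(s,a,v)$ with $Q(0)=v$, and
$$w(s,a,\cdot)=Q(s,a,\cdot)_\#f_\infty(a,\cdot).$$
By (7), $P=U(s,a,Q)/s$ satisfies $DP=E(s,Q)$. Also $P+\ell E_0(v)\to a$. Thus $Q$ is the characteristic of $E$ with asymptotic data $(a,v)$.

Define $f$ to equal $f_\infty(y,v)$ on the characteristic with data $(y,v)$. By Section 4, $\mathcal W$ is a measure-preserving homeomorphism. So the rescaled density of $f$ is $\int w\,da$, and $f$ solves the Vlasov–Poisson system. The remaining assertions follow as in (i). ∎

## 6. Proof of Theorem 3

We first need a wave operator that preserves Hölder regularity; compare [FOPW, B]. Let $\mathcal S^m$ be the set of $h\ge0$ such that $\langle\cdot\rangle^kh\in C^m(\mathbb R^6)$ for every $k$.

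**Lemma 5.** Let $h\in\mathcal S^\alpha$ and $T=1$. For all sufficiently small $\varepsilon>0$ there are data $g_\varepsilon$ satisfying (1) whose scattering state is $\varepsilon h$. If $h\in\mathcal S^{N+\alpha}$, then $g_\varepsilon\in\mathcal S^{N+\alpha}$ for the same range of $\varepsilon$, and each of its weighted norms is $O(\varepsilon)$. If $h$ is $O(3)$-invariant, $g_\varepsilon$ can be chosen invariant.

*Proof.* Suppose that $g$ satisfies the hypotheses of Theorem 1 with exponent $m$. For $0<s\le1$,
$$Q(s)=v_0+sa+\int_s^1\Big(1-\frac s\tau\Big)E(\tau,Q(\tau))\,d\tau .$$
The field $E$ is bounded in $C^{m+1}$. By Gronwall's lemma, $E(s,Q(s))$ is therefore bounded in $C^{m+1}(\mathbb R^6_{a,v_0})$, uniformly in $s$. The components of $\mathcal W$ are
$$v=Q(0),\qquad y=a-\int_0^1\big(E(\tau,Q(\tau))-E_0(v)\big)\frac{d\tau}\tau.$$
The expression in parentheses is $O(1)$ in $C^{m+1}$ and $O(\tau^{1/2}\langle a\rangle)$ pointwise. By interpolation, $\mathcal W-\mathrm{id}$ is $O(\langle a\rangle)$ in $C^\gamma$ on unit balls, for every $\gamma<m+1$. Together with (14), this gives
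$$h\in\mathcal S^\gamma,\quad \gamma<m+1\qquad\Longrightarrow\qquad h\circ\mathcal W\in\mathcal S^\gamma,\tag{17}$$
with bounds that are uniform when $\|g\|_{m,M}$ is bounded.

Let
$$\mathcal K=\{g\ge0:\|\langle\cdot\rangle^{13}g\|_{C^\alpha(\mathbb R^6)}\le\delta\},$$
with $\delta$ so small that (1) holds for both exponents $\alpha$ and $\alpha/2$. This set is convex and compact in the uniform topology.

By (17), the map $g\mapsto\varepsilon h\circ\mathcal W[g]$ sends $\mathcal K$ into itself for small $\varepsilon$. It is continuous by the last assertion of Proposition 4, because the limits defining $E_0$ and $\mathcal W$ are attained uniformly in $g\in\mathcal K$. Schauder's theorem gives a fixed point $g_\varepsilon$. In the invariant case, apply it to the invariant elements of $\mathcal K$.

Finally, (17) raises the regularity of $g_\varepsilon=\varepsilon h\circ\mathcal W[g_\varepsilon]$ from $j+\alpha$ to $j+1+\alpha/2$, and then to $j+1+\alpha$, for each $j<N$. ∎

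### Proof of (i)

Apply Lemma 5 to $h=\chi(y)|v|^m\psi(v)\in\mathcal S^m$. Here $0\le\chi,\psi\in C_c^\infty$ are chosen with
$$\int\chi=1,\qquad\psi(0)=1,\qquad\int v|v|^{m-3}\psi\,dv\ne0.$$
Since $\varrho_0=\int f_\infty\,dy$, the last condition gives $E_0(0)\ne0$.

Parametrise the characteristics through $x=0$ at time $t$ by $y'$, where $P=y'-\ell E_0(0)$. Their velocity is $V=\lambda E_0(0)-sy'$. If $(y,v)$ denotes their asymptotic data, then
$$t^3\rho(t,0)=\varepsilon\int h(y,v)\,dy'.$$

If $y\in\operatorname{supp}\chi$, Theorem 1(b) and $Q=0$ give $v=O(\lambda)$ and $y'=y+O(\ell\lambda)$. So the integrand is supported in a fixed ball.

For $y'$ in that ball, $|P|\lesssim\ell$ at all later times. Then (13) gives $y=y'+O(\ell\lambda)$ and $v=\lambda E_0(0)+O(s)$, uniformly in $y'$. Therefore
$$t^3\rho(t,0)\sim\varepsilon|E_0(0)|^m\lambda^m.$$
By (14), $g_\varepsilon$ is supported in a fixed ball, and its $C^m$ norm is $O(\varepsilon)$. Translating time by $1$ leaves the asymptotics unchanged and proves (i). ∎

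### Proof of (ii)

Apply Lemma 5 to $h=\pi^{-3/2}e^{-|y|^2-|v|^2}$, choosing an invariant solution. Then $\varrho_0=\varepsilon e^{-|q|^2}$ and $E_0=\varepsilon K$, where, with $r=|q|$,
$$K(q)=-\mu\,\varphi(r)\,q,\qquad\varphi(r)=\sum_{i\ge0}\frac{(-r^2)^i}{i!\,(2i+3)}.$$

*Polynomial dependence on $\varepsilon$.* For a test function $\psi$ we have $\int\varrho\psi\,dq=\varepsilon\iint h\,\psi(Q)\,dy\,dv$. Taylor expand $\psi$ at $v$ and use Theorem 1(b). The region $|y|>t$ is negligible to all orders. Comparing terms of equal degree gives the identity of formal series
$$\sum_k\varrho_k=\varepsilon\sum_\beta\frac{(-\partial_v)^\beta}{\beta!}\int(Q_1+Q_2+\cdots)^\beta\,h\,dy.\tag{18}$$

The operator $I_0$ does not raise the degree in $\ell$. An induction using (15), (16) and (18) therefore gives two facts.

* $\varrho_k$, $E_k$ and $G_k$ are polynomials in $(\varepsilon,\ell)$ containing only monomials $\varepsilon^i\ell^j$ with $j<i\le k+1$.
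* $Q_k$ contains only monomials with $j\le i\le k$. Equality $j=i$ occurs only in the part $sy-\varepsilon\lambda K$ of $Q_1$.

Hence the monomials with $i=j+1$ in (18) are obtained by replacing $\sum Q_k$ with $sy-\varepsilon\lambda K$. After the Gaussian integration in $y$, they form the series
$$\varepsilon\sum_{n,j\ge0}\frac{s^{2n}(\varepsilon\lambda)^j}{4^nn!}\Delta^nH_j,\qquad H_j=\sum_{|\beta|=j}\frac{\partial^\beta(K^\beta e^{-r^2})}{\beta!}.$$

*Growth of the coefficients.* The function $H_j$ is radial. Testing it against radial functions gives
$$H_j=\frac{(-\mu)^j}{j!\,r^2}\,\partial_r^j\big(r^{j+2}\varphi^je^{-r^2}\big).$$
Write $\varphi^je^{-r^2}=\sum_n(-1)^nc_{nj}r^{2n}$. Every factor is a series in $-r^2$ with positive coefficients, and $2i+3\le3\cdot2^i$. Hence
$$c_{nj}\ge3^{-j}(1+j/2)^n/n!.$$

Let $p_k(\varepsilon,\ell)=s^{-k}\varrho_k(s,0)$. Since $\Delta^nr^{2n}=(2n+1)!$ in $\mathbb R^3$, the coefficient of $\varepsilon^{j+1}\ell^j$ in $p_{j+2n}$ has modulus
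$$c_{nj}\binom{j+2n+2}j\frac{(2n+1)!}{4^nn!}\ \ge\ 3^{-j}(1+j/2)^n.$$
Taking $n=j$, we see that $p_{3j}$ has a coefficient of modulus at least $(j/6)^j$.

Suppose that the sequence $(s^kp_k)_k$ were bounded for each $(\varepsilon,\ell)$ in a set of positive measure. Then, for some $A$, we would have $|p_k|\le A^{k+1}$ for all $k$ on a bounded set of positive measure. The degree of $p_k$ is at most $k+1$ in each variable. So (R) would bound all its coefficients by $C^{k+1}$, a contradiction. By Fubini, for almost every $\varepsilon$ the density series diverges for almost every $t$.

*Failure of (2).* Fix such an $\varepsilon$, and suppose that (2) holds at the origin. By symmetry, the quadratic part of $f$ in $(Y,V)$ is
$$A_1|Y|^2+A_2\,Y\cdot V+A_3|V|^2.$$
The $A_i$ are holomorphic in $(s,\lambda)$, and $A_1(0,0)\ne0$. Also $E(s,q)=\kappa(s)q+o(|q|)$, where $\kappa(s)=-\mu\varrho(s,0)/3$.

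Write the Vlasov equation in the variables (13), set $V=0$, and take the coefficient of $|Y|^2$. This gives
$$DA_1+s\kappa(s)\big(2(1-\lambda\kappa(0))A_1-sA_2\big)=0.$$
On functions of $(s,\lambda)$, the operator $D$ acts as $s\partial_s+(\lambda-s)\partial_\lambda$. Hence $s\varrho(s,0)$ is a convergent power series in $(s,\lambda)$. By uniqueness of asymptotic expansions, $\sum_k\varrho_k(s,0)$ then converges for all large $t$. This contradicts the choice of $\varepsilon$. ∎

## References

[B] L. Bigorgne, *Homeomorphic modified wave operators for the Vlasov–Poisson system*, arXiv:2606.06488.

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[BD] C. Bardos, P. Degond, *Global existence for the Vlasov–Poisson equation in 3 space variables with small initial data*, Ann. Inst. H. Poincaré Anal. Non Linéaire 2 (1985).

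[BEH] A. Baradat, L. Ertzbischoff, D. Han-Kwan, *Multiphasic formulation of Vlasov equations and applications*, arXiv:2609.12659.

[BV] L. Bigorgne, R. Velozo Ruiz, *Late-time asymptotics of small data solutions for the Vlasov–Poisson system*, Nonlinearity 39 (2026), 045007. Statements and numbering are quoted from arXiv:2404.05812.

[Ch] J. Chazy, *Sur l'allure du mouvement dans le problème des trois corps quand le temps croît indéfiniment*, Ann. Sci. École Norm. Sup. 39 (1922).

[CK] S.-H. Choi, S. Kwon, *Modified scattering for the Vlasov–Poisson system*, Nonlinearity 29 (2016).

[DMMY] N. Duignan, R. Moeckel, R. Montgomery, G. Yu, *Chazy-type asymptotics and hyperbolic scattering for the n-body problem*, arXiv:1910.05871.

[FOPW] P. Flynn, Z. Ouyang, B. Pausader, K. Widmayer, *Scattering map for the Vlasov–Poisson system*, Peking Math. J. 6 (2023).

[G] E. Grenier, *Oscillations in quasineutral plasmas*, Comm. Partial Differential Equations 21 (1996).

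[IPWW] A. Ionescu, B. Pausader, X. Wang, K. Widmayer, *On the asymptotic behavior of solutions to the Vlasov–Poisson system*, Int. Math. Res. Not. (2022).

[L] G. Loeper, *Uniqueness of the solution to the Vlasov–Poisson system with bounded density*, J. Math. Pures Appl. 86 (2006).

[Ng] Q.-H. Nguyen, *Local well-posedness for Vlasov–Poisson with $L^{d+}$ initial density and fractional velocity regularity*, arXiv:2607.24400.

[Pf] K. Pfaffelmoser, *Global classical solutions of the Vlasov–Poisson system in three dimensions for general initial data*, J. Differential Equations 95 (1992).

[PM] R. Pérez-Marco, *Total convergence or general divergence in small divisors*, Comm. Math. Phys. 223 (2001).

[ST] V. Schlue, M. Taylor, *Inverse modified scattering and polyhomogeneous expansions for the Vlasov–Poisson system*, arXiv:2404.15885.
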